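\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newenvironment{pf}{\par\noindent\underline{Proof.}\ }{\ QED.\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathcal{A}^{\C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pph}{\mathcal{P}_{ph}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hq}{/\!\!/}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf COMPLEXIFICATION OF YANG-MILLS THEORY\\ AT POINTS WITH SYMMETRIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Yang-Mills theory with a compact semisimple structure group on a closed
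manifold of dimension $d\geq2$, we compare the physical phase space, singular
points included, with the largest Hausdorff quotient of the space of complex
connections by the complex gauge group. In the $C^\infty$ topology the two
spaces are shown to be homeomorphic. In Sobolev topologies the passage from a
complex connection to the corresponding physical state loses derivatives, and
we determine the loss exactly. For $m\geq k>d/2$ it is continuous from $H^m$ to
$H^k$ at a solution $Z_0$ of the Gauss law if and only if $m\geq h(Z_0)\,k$,
where $h(Z_0)$ is an integer read off from the symmetries of $Z_0$. This
integer is one precisely when $Z_0$ has no infinitesimal symmetries, and it is
the Coxeter number of the structure group at the trivial connection. As an
application, every continuous observable extends uniquely to a continuous
invariant of the complex theory, whose value is determined by the holomorphic
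Wilson variables.
\end{abstract}

\section{Introduction}

A Yang-Mills potential $A$ and its electric field $E$ can be combined into a
complex connection $Z=A+iE$. The complexification $G_\C$ of the gauge group $G$
then acts on the phase space, and one may hope to obtain the physical phase
space $\Pph=\cC/G$, where $\cC$ is the Gauss constraint set, as a single
quotient by $G_\C$. For a linear action of a compact group in finite dimensions
this works without exception. The symplectic quotient, with all its
singularities, is homeomorphic to the largest Hausdorff quotient by the complex
group \cite{KN,Sch}.

For the field theory, Loll, Mour\~ao and Tavares \cite{LMT} first removed from
$\cC$ all points with infinitesimal symmetries. They proved that the remaining
part of $\Pph$ is diffeomorphic to an open part of the complex quotient, and
conjectured that this open part is dense. In \cite{LMT2} they showed that the
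map is injective on all of $\Pph$, and used \cite{AL} to obtain Wilson loop
coordinates for $SU(2)$. The complex orbits which meet $\cC$ were characterized
for flat connections by Donaldson and Corlette \cite{Don,Cor}, for non-Hermitian
Yang-Mills connections in \cite{PSZ}, and for arbitrary connections on vector
bundles by Wu and Zhang \cite{WZ}. The last result essentially settles the
comparison of the two quotients as sets. It does not say whether the physical
state depends continuously on the complex connection at the points excluded in
\cite{LMT}. These points include the classical vacuum and all abelian
configurations. (For the singular structure of $\Pph$ itself, see \cite{DR}.)

We answer this question at every point of $\cC$, and the answer differs from
the finite-dimensional one. To each $Z_0\in\cC$ we attach an integer $h(Z_0)$
(see {\it Def.1}). For $m\geq k>d/2$, the map from complex connections to
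physical states is continuous at $Z_0$ from $H^m$ to $H^k$ if and only if
\[
m\;\geq\;h(Z_0)\,k ,
\]
and it then satisfies a Lipschitz estimate at $Z_0$ (see {\it Th.2} and
{\it Th.3}). This has two consequences. In the $C^\infty$ topology the whole of
$\Pph$ is homeomorphic to the whole Hausdorff complex quotient. In a fixed
Sobolev topology, which is the setting of \cite{LMT}, the same statement fails
at every point with infinitesimal symmetries. To our knowledge the criterion
and both consequences are new.

The proof begins with a familiar step, the reduction to the action of the
stabilizer of $Z_0$ on a slice. This method has been used for K\"ahler metrics
\cite{Sz} and for holomorphic bundles \cite{BS,Del}, and the work of Buchdahl
and Schumacher \cite{BS} is the closest to ours. In those problems the space of
deformations is finite-dimensional, so all norms on it are equivalent. Here the
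slice is infinite-dimensional. The Gauss law balances the $L^2$ norms of the
components of a field, whereas the nonlinear analysis needs control of their
$H^k$ norms. The main new ingredient is an a priori estimate ({\it Prop.4})
which passes from one to the other, with an exponent dictated by the root
system. {\it Prop.7} shows that this exponent is the best possible.

Sec.2 fixes the notation and states the known results that we use. In Sec.3 we
prove the local theorem. Sec.4 contains an exactly soluble $SU(N)$ example, and
a finite-dimensional model in which the density conjectured in \cite{LMT}
fails. In Sec.5 we derive the global theorem and discuss Wilson loops. There we
also deduce from \cite{WZ} that the density conjecture does hold for Yang-Mills
theory. Sec.6 contains the conclusions.

\section{Yang-Mills theory in the hamiltonian formalism}

Let $\Sigma$ be a closed, connected, oriented Riemannian manifold of dimension
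$d\geq2$. Let $K$ be a compact, connected, semisimple Lie group with Lie algebra
$\fk$, and $P$ a principal $K$-bundle over $\Sigma$, not necessarily trivial. We
fix a faithful unitary representation $V$ of $K$ which contains the adjoint
representation. Thus $K_\C\subset SL(V)$, and $\fk_\C\subset{\rm End}\,V$ carries
the hermitian product ${\rm Tr}\,XY^\dagger$. We write $\Omega^p$ for the
$p$-forms with values in $\ad P$, $\Omega^p_\C$ for their complexification, and
$\ip{\cdot}{\cdot}$, $\|\cdot\|_0$ for the $L^2$ product and norm. Fields are
smooth unless a Sobolev class is indicated, and closures of orbits refer to the
$C^\infty$ topology.

Using the metric, we identify the phase space with the affine space $\AC$ of
complex connections $Z=A+iE$, where $A$ is a connection on $P$ and
$E\in\Omega^1$. The group $G_\C=G\exp(i\Omega^0)$ acts by
$g\cdot Z=gZg^{-1}-dg\,g^{-1}$. The momentum map of $G$, the constraint set, its
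saturation and the physical phase space are
\[
\mu(Z)=\nabla_A^{\,l}E_l,\qquad \cC=\mu^{-1}(0),\qquad
\cC^{sat}=G_\C\cdot\cC,\qquad \Pph=\cC/G .
\]
No points are removed from $\cC$.

For $\sigma\in\Omega^0$ the curve $Z_t=e^{it\sigma}\cdot Z$ satisfies
$\dot A=[E,\sigma]$ and $\dot E=-d_A\sigma$. Hence
\begin{equation}
\frac{d}{dt}\,\tfrac12\|E_t\|_0^2=\ip{\mu(Z_t)}{\sigma},\qquad
\frac{d^2}{dt^2}\,\tfrac12\|E_t\|_0^2=\|d_{Z_t}\sigma\|_0^2 .
\label{convex}
\end{equation}
If the first derivative vanishes at $t=0$ and $t=1$, the second vanishes on
$[0,1]$. This gives the uniqueness result of \cite{LMT,LMT2}.

\begin{prop}
Let $g=ue^{i\sigma}$ with $u\in G$ and $\sigma\in\Omega^0$. If $Z$ and
$g\cdot Z$ lie in $\cC$, then $d_Z\sigma=0$ and $g\cdot Z=u\cdot Z$.
\end{prop}

The existence result that we need is the following (\cite{WZ}, Theorem 1.1). It
is not used in Sec.3.

\begin{theo}[Wu and Zhang]
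Let $\nabla$ be any connection on a complex vector bundle over a compact
Riemannian manifold. For a hermitian metric $H$ write $\nabla=\nabla_H+\psi_H$,
with $\nabla_H$ unitary and $\psi_H$ self-adjoint. There is a metric with
$\nabla_H^*\psi_H=0$ (a harmonic metric) if and only if the bundle is a direct
sum of irreducible $\nabla$-invariant subbundles.
\end{theo}

Now let $Z_0=A_0+iE_0\in\cC$. Its stabilizer $S$ in $G$ is a compact Lie group.
The Lie algebra of $S$ is the space of infinitesimal symmetries
\[
\fs=\{\xi\in\Omega^0:\ d_{A_0}\xi=0,\ [E_0,\xi]=0\},
\]
on which we denote the $L^2$ norm by $|\cdot|$. By {\it Prop.1} the stabilizer
of $Z_0$ in $G_\C$ is $S_\C=S\exp(i\fs)$. For $g\in S_\C$ we have
$g\cdot(Z_0+c)=Z_0+g.c$, where $g.c=gcg^{-1}$.

We shall use two classical facts about a finite-dimensional unitary
representation $W$ of $S$ \cite{KN,MFK}.
\begin{itemize}
\item (Kempf-Ness) If $\ip{i\eta w}{w}=0$ for all $\eta\in\fs$, then
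$\|gw\|\geq\|w\|$ for all $g\in S_\C$.
\item (Hilbert-Mumford) The null cone $\{w:0\in\overline{S_\C w}\}$ is closed.
For each $w$ in it there is $\xi\in\fs$ with $e^{it\xi}w\to0$ as $t\to+\infty$.
\end{itemize}

Fix a maximal abelian subalgebra $\ft\subset\fk$. We regard the roots as real
linear forms on $\ft$, through $i[X,e_\alpha]=\alpha(X)e_\alpha$. Let $\alpha_j$
be the simple roots and $\omega_j\in\ft$ the dual basis. Recall that the inner
products of the $\omega_j$ are non-negative. For a given root $\alpha$, the
integers $\alpha(\omega_j)$ are all $\geq0$ or all $\leq0$, and have modulus at
most $6$.

An element $\xi\in\fs$ is covariantly constant. As an equivariant map
$P\to\fk$ it therefore takes its values in one adjoint orbit. Let
$\sum_j\xi_j\omega_j$, with $\xi_j\geq0$, be the dominant element of this orbit,
and put
\[
J(\xi)=\{j:\xi_j>0\},\qquad
\ell(\xi)=\max_{\alpha}\sum_{j\in J(\xi)}\alpha(\omega_j),
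\]
the maximum being taken over all roots.

\begin{defi}
The local Coxeter number of $Z_0\in\cC$ is
$h(Z_0)=1+\max_{\xi\in\fs}\ell(\xi)$.
\end{defi}

Clearly $h(Z_0)=1$ if and only if $\fs=0$. Let $h_K$ be one plus the largest
height of a root, that is, the largest Coxeter number of a simple factor of $K$.
Then $h(Z_0)\leq h_K$, with equality at the trivial connection on the trivial
bundle. For $K=SU(N)$ we have $h_K=N$, and $h(Z_0)$ is the largest number of
mutually orthogonal non-zero subbundles of $P\times_K\C^N$ preserved by $A_0$
and $E_0$.

Each $\xi\in\fs$ can be split into elementary symmetries. The points of $P$ at
which $\xi$ takes its dominant value form a reduction of $P$ to the centralizer
of that value. Both $A_0$ and $E_0$ reduce to this subbundle. The centralizer is
connected, and its Lie algebra has $\omega_j$ in its centre for each
$j\in J=J(\xi)$. So the constant $\omega_j$ defines an element $\eta_j\in\fs$,
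and
\begin{equation}
\xi=\sum_{j\in J}\xi_j\eta_j,\qquad [\eta_j,\eta_{j'}]=0,\qquad
\ip{\xi}{\eta_j}\geq0 .
\label{split}
\end{equation}
The bundle $\ad P\otimes\C$ is the orthogonal sum of the joint eigenbundles of
the operators $i\ad\eta_j$. We write $c=\sum_nc_n$ for the corresponding
decomposition of a form, so that $i[\eta_j,c_n]=n_jc_n$. There are at most
$\dim K$ weights $n=(n_j)_{j\in J}$. The entries of each are integers, all
$\geq0$ or all $\leq0$, and
\begin{equation}
|n_j|\leq6,\qquad \sum_{j\in J}|n_j|\leq h(Z_0)-1,\qquad
e^{i\xi}.c_n=e^{n\cdot\xi}c_n ,
\label{weights}
\end{equation}
where $n\cdot\xi=\sum_jn_j\xi_j$.

\section{Complexification near a point with symmetries}

In this section we fix $Z_0\in\cC$ and a real number $k>d/2$, and write
$h=h(Z_0)$. Constants $C$ may depend on $Z_0$ and on the Sobolev indices. Our
aim is to estimate the $G_\C$-invariant quantity
\begin{equation}
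\Delta_k(Z)=\inf\bigl\{\|Z_1-Z_0\|_k:\
Z_1\in\cC\cap\overline{G_\C\cdot Z}\bigr\},
\label{Delta}
\end{equation}
where $\|\cdot\|_k$ is the $H^k$ norm and $\inf\emptyset=\infty$.

\subsection{The slice}

Put $\nabla=\nabla_{A_0}$ and $D=d_{Z_0}=\nabla+i[E_0,\cdot\,]$. The adjoint of
$D$ is $D^*c=-\nabla^lc_l+i[E_0^l,c_l]$. In $D^*D$ the cross terms add up to
$-i[\mu(Z_0),\cdot\,]=0$, so that
\begin{equation}
L:=D^*D=\nabla^*\nabla-[E_0^l,[E_{0l},\cdot\,]] .
\label{L}
\end{equation}
Thus $L$ is a real elliptic operator, with kernel $\fs$ in $\Omega^0$. The same
formulae hold for forms with values in the bundle with fibre ${\rm End}\,V$.
For $c\in\Omega^1_\C$ a direct expansion gives
\begin{equation}
\mu(Z_0+c)=-\im D^*c+Q(c),\qquad Q(c)=[\re c^{\,l},\im c_l].
\label{expand}
\end{equation}
The first term is orthogonal to $\fs$. Hence the component of $\mu(Z_0+c)$ in
$\fs$ is the element $\nu_0(c)$ defined by
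\begin{equation}
\ip{\nu_0(c)}{\eta}=\ip{Q(c)}{\eta}=\tfrac12\ip{i[\eta,c]}{c},
\qquad\eta\in\fs .
\label{nu0}
\end{equation}
The map $\nu_0$ is quadratic and bounded on $L^2$.

The slice is $\cS=\ker D^*\subset\Omega^1_\C$. The orthogonal projection onto it,
$\Pi=1-DL^{-1}D^*$, is a pseudodifferential operator of order zero. Its symbol
at a covector is the projection onto the one-forms orthogonal to that covector.
It is convenient to use Sobolev norms adapted to $\Pi$. The operator
\[
B=\Pi(1+\nabla^*\nabla)\Pi+(1-\Pi)(1+\nabla^*\nabla)(1-\Pi)
\]
on $\Omega^1_\C$ is self-adjoint, satisfies $B\geq1$, and has the principal symbol
of the Laplacian. So $\|c\|_q=\|B^{q/2}c\|_0$ is a norm for $H^q$ \cite{See}. By
H\"older's inequality in the spectral decomposition of $B$,
\begin{equation}
\|c\|_k\leq\|c\|_0^{1-1/h}\,\|c\|_{hk}^{1/h} .
\label{interp}
\end{equation}

The action of $S_\C$ commutes with $D$, $D^*$, $\Pi$ and $B$. In particular the
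decomposition $c=\sum c_n$ preserves $\cS$ and is orthogonal in every $H^q$.
Moreover $S_\C$ acts by parallel bundle endomorphisms, which form a
finite-dimensional space. The orbit $S_\C.a$ of any $a\in\cS$ therefore spans a
finite-dimensional space of smooth forms.

We denote by $\cS_q$ and $\fs^\perp_q$ the $H^q$ completions of $\cS$ and of the
orthogonal complement of $\fs$ in $\Omega^0$. The next proposition adapts to our
setting the slice statements known for holomorphic bundles \cite{BS}.

\begin{prop}
Let $q>d/2$.
\begin{enumerate}
\item[(a)] The map $\Psi(\zeta,\sigma,b)=e^\zeta e^{i\sigma}\cdot(Z_0+b)$ is a
diffeomorphism from a neighbourhood of $0$ in
$\fs^\perp_{q+1}\times\fs^\perp_{q+1}\times\cS_q$ onto a neighbourhood of $Z_0$
in the space of $H^q$ connections. If $\Psi(\zeta,\sigma,b)$ is smooth, so are
$\zeta$, $\sigma$ and $b$.
\item[(b)] Let $a,b\in\cS_q$ be sufficiently small in the sup norm. If a complex
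gauge transformation $g$ of class $H^{q+1}$ satisfies $g\cdot(Z_0+a)=Z_0+b$,
then $g\in S_\C$ and $b=g.a$.
\end{enumerate}
\end{prop}

\begin{pf}
(a) Since $H^q$ is an algebra, $\Psi$ is smooth. Its derivative at $0$ is
$(\zeta,\sigma,b)\mapsto b-D(\zeta+i\sigma)$, which is an isomorphism by the
elliptic theory of $L$. The inverse mapping theorem gives the first claim.
Suppose that $Z=\Psi(\zeta,\sigma,b)$ is smooth, and put
$g=(e^\zeta e^{i\sigma})^{-1}$. The equation $D^*(g\cdot Z-Z_0)=0$ has the form
\begin{equation}
\nabla^*\nabla g=F(g,g^{-1},\nabla g),
\label{semilin}
\end{equation}
where $F$ is a polynomial with smooth coefficients. If $g\in H^{q+1}$, the
right-hand side is in $H^q$, so $g\in H^{q+2}$. By iteration $g$ is smooth. Then
so are its polar factors, their logarithms, and $b$.

(b) Regarding $g$ as a section of the endomorphism bundle, we have $Dg=ga-bg$.
Write $g=g_0+g_1$, with $g_0\in\ker D$ and $g_1\perp\ker D$. By (\ref{L}),
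$\nabla g_0=0$ and $[E_0,g_0]=0$. Hence
$D^*(g_0a-bg_0)=g_0D^*a-(D^*b)g_0=0$, and
\[
\|Dg_1\|_0^2=\ip{g_1a-bg_1}{Dg_1}
\leq C(\sup|a|+\sup|b|)\,\|Dg_1\|_0^2 .
\]
For small $a$ and $b$ this forces $Dg=0$, which means that $g$ fixes $Z_0$.
\end{pf}

We now solve the part of the Gauss law orthogonal to $\fs$. The important point
is that the error in (\ref{lip}) below is measured in $L^2$.

\begin{prop}
There is $\delta>0$ such that for $b\in\cS_k$ with $\|b\|_k\leq\delta$ there is a
unique small $\sigma(b)\in\fs^\perp_{k+1}$ for which
\[
\nu(b):=\mu\bigl(e^{i\sigma(b)}\cdot(Z_0+b)\bigr)\in\fs .
\]
The map $\Phi(b)=e^{i\sigma(b)}\cdot(Z_0+b)-Z_0$ is smooth and $S$-equivariant.
It satisfies $\|\Phi(b)\|_k\leq C\|b\|_k$, $\nu(b)=\nu_0(\Phi(b))$, and
\begin{equation}
\|\Phi(b)-\Phi(b')-(b-b')\|_0\leq C\max(\|b\|_k,\|b'\|_k)\,\|b-b'\|_0 .
\label{lip}
\end{equation}
If $b$ is smooth and $\nu(b)=0$, then $\sigma(b)$ is smooth.
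\end{prop}

\begin{pf}
With $\varphi(z)=(e^z-1)/z$ we have $e^{i\sigma}\cdot(Z_0+b)-Z_0=b-iD\sigma+R$,
where
\[
R=(e^{i\ad\sigma}-1)\,b-i\bigl(\varphi(i\ad\sigma)-1\bigr)D\sigma .
\]
By (\ref{expand}) and $D^*b=0$, the equation to be solved is
\begin{equation}
L\sigma=\im D^*R-Q(b-iD\sigma+R)^\perp ,
\label{LS}
\end{equation}
where $\perp$ denotes the component orthogonal to $\fs$. The right-hand side
vanishes to second order at $(\sigma,b)=0$, and
$L:\fs^\perp_{k+1}\to\fs^\perp_{k-1}$ is invertible. The implicit function theorem
gives $\sigma(b)$, with $\|\sigma(b)\|_{k+1}+\|\Phi(b)\|_k\leq C\|b\|_k$.
Equivariance follows from uniqueness, and $\nu=\nu_0\circ\Phi$ from (\ref{nu0}).

Let $\rho=\max(\|b\|_k,\|b'\|_k)$, and mark by a prime the quantities belonging
to $b'$. The fields $\sigma$, $D\sigma$, $b$, $\Phi$ and their primed versions
are bounded pointwise by $C\rho$. Now $R$ is a pointwise smooth function of
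$(\sigma,D\sigma,b)$ vanishing to second order, and $Q$ is pointwise quadratic.
Putting $e=\|\sigma-\sigma'\|_1+\|b-b'\|_0$, we obtain
\[
\|R-R'\|_0\leq C\rho e,\qquad \|Q(\Phi)-Q(\Phi')\|_0\leq C\rho e .
\]
Subtract the two equations (\ref{LS}) and use
$\|\sigma-\sigma'\|_1\leq C\|L(\sigma-\sigma')\|_{-1}$. This gives
$\|\sigma-\sigma'\|_1\leq C\rho e$. For small $\delta$ it follows that
$e\leq2\|b-b'\|_0$, and (\ref{lip}) results.

Finally, let $Z=Z_0+b$ be smooth and $\nu(b)=0$. Put $g=e^{2i\sigma(b)}$.
Conjugated by $e^{-i\sigma(b)}$, the Gauss law reads in a local unitary frame
\[
\nabla_Z^{\,l}\bigl(Z_l+g^{-1}Z_l^\dagger g-g^{-1}\partial_lg\bigr)=0 .
\]
This has the form (\ref{semilin}), so $g$ and $\sigma(b)$ are smooth.
\end{pf}

From now on $\delta$ is so small that $C\delta\leq1/8$ for the constant in
(\ref{lip}).

\subsection{Solution of the Gauss law}

It remains to solve the finitely many equations $\nu(b)=0$ on the closure of an
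orbit $S_\C.a$. The group $S_\C$ is non-compact, and an element which balances
the $L^2$ norms of the components of $a$ may carry $a$ out of the ball on which
$\nu$ is defined. The following estimate controls this.

\begin{prop}
Let $a\in\cS$, let $\xi\in\fs$ be decomposed as in (\ref{split}), and suppose
that $b=e^{i\xi}.a$ satisfies $\|b\|_k\leq\delta$. Then
\begin{equation}
\ip{\nu(b)}{\eta_j}\geq-7e^{-2\xi_j}\|a\|_0^2,\qquad j\in J .
\label{lower}
\end{equation}
If in addition $\ip{\nu(b)}{\eta_j}\leq0$ for all $j\in J$, then
\begin{equation}
\|b\|_k\leq C_1\|a\|_0^{1-1/h}\|a\|_{hk}^{1/h},\qquad C_1=8\sqrt{\dim K}.
\label{apriori}
\end{equation}
\end{prop}

\begin{pf}
Fix $j\in J$, and split each form as $c=c^-+c^0+c^+$ according to the sign of
$n_j$. Put $X_j=\|b^+\|_0$ and $Y_j=\|b^-\|_0$. The form $b^0$ lies in the domain
of $\Phi$ and is fixed by the subgroup $\exp(\R\eta_j)$ of $S$. By equivariance
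$\Phi(b^0)$ is fixed too, so $\Phi(b^0)^\pm=0$. Applying (\ref{lip}) to $b$ and
$b^0$, we find
\[
\|\Phi(b)^\pm-b^\pm\|_0^2\leq\tfrac1{64}(X_j^2+Y_j^2).
\]
Note that $b^0$, which may be much larger than $b^\pm$, does not appear on the
right. By (\ref{nu0}) and (\ref{weights}),
\begin{align}
2\ip{\nu(b)}{\eta_j}
&\geq\|\Phi(b)^+\|_0^2-6\|\Phi(b)^-\|_0^2\nonumber\\
&\geq\tfrac12X_j^2-12Y_j^2-\tfrac{13}{64}(X_j^2+Y_j^2)
\;\geq\;\tfrac14X_j^2-13Y_j^2 .
\label{balance}
\end{align}
If $n_j<0$, all entries of $n$ are $\leq0$, and so $n\cdot\xi\leq-\xi_j$. Hence
$Y_j\leq e^{-\xi_j}\|a\|_0$, which proves (\ref{lower}). Under the additional
hypothesis, (\ref{balance}) gives
\begin{equation}
X_j\leq8e^{-\xi_j}\|a\|_0,\qquad j\in J .
\label{Xj}
\end{equation}

We now estimate each component $b_n$. If $n\cdot\xi\leq0$, then
$\|b_n\|_k\leq\|a\|_k\leq\|a\|_0^{1-1/h}\|a\|_{hk}^{1/h}$. Suppose that
$w=n\cdot\xi>0$, which implies $h\geq2$. Among the indices with $n_j>0$, choose
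one for which $\xi_j$ is largest. By (\ref{weights}), $w\leq(h-1)\xi_j$.
Together with (\ref{Xj}) this yields
\[
\|b_n\|_0\leq X_j\leq8e^{-w/(h-1)}\|a\|_0,
\qquad\text{while}\qquad
\|b_n\|_{hk}\leq e^{w}\|a\|_{hk}.
\]
When these bounds are inserted in (\ref{interp}), the exponentials cancel, and
$\|b_n\|_k\leq8\|a\|_0^{1-1/h}\|a\|_{hk}^{1/h}$. Summing the squares over the
weights gives (\ref{apriori}).
\end{pf}

To find a zero of $\nu$ we add a term $\epsilon\xi$ to the equation. This is the
perturbation of Uhlenbeck and Yau \cite{UY}, used in finite dimensions in
\cite{LT}. By (\ref{split}) it has the sign required in {\it Prop.4}.

\begin{prop}
If $\|Z-Z_0\|_{hk}$ is sufficiently small, the closure of $G_\C\cdot Z$ meets
$\cC$, and $\Delta_k(Z)\leq C\|Z-Z_0\|_{hk}$.
\end{prop}

\begin{pf}
By {\it Prop.2}(a) with $q=hk$, we may assume that $Z=Z_0+a$, with $a\in\cS$ and
$C_1\|a\|_{hk}<\delta$. We claim that there is $b\in\overline{S_\C.a}$ with
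\begin{equation}
\nu(b)=0,\qquad\|b\|_k\leq C_1\|a\|_{hk}.
\label{claim}
\end{equation}
If $\fs=0$, take $b=a$. Otherwise let $M$ bound $|\nu|$ on the ball
$\|b\|_k\leq\delta$, and fix $\epsilon>0$. Consider the bounded open
neighbourhood of $0$
\[
O=\{\xi\in\fs:\ \|e^{i\xi}.a\|_k<\delta,\ \epsilon|\xi|<M+1\},
\]
and on its closure the homotopy
\[
f_t(\xi)=\epsilon\xi+t\,\nu(e^{i\xi}.a),\qquad0\leq t\leq1 .
\]
The only zero of $f_0$ is $0$. If $f_t(\xi)=0$ with $t>0$, then
$\epsilon|\xi|\leq M$, and by (\ref{split})
\[
\ip{\nu(e^{i\xi}.a)}{\eta_j}=-\frac{\epsilon}{t}\ip{\xi}{\eta_j}\leq0,
\qquad j\in J(\xi).
\]
Then (\ref{apriori}) gives $\|e^{i\xi}.a\|_k\leq C_1\|a\|_{hk}<\delta$. So no
$f_t$ vanishes on the boundary of $O$. The Brouwer degree of $f_1$ therefore
equals that of $f_0$, which is one, and $f_1$ has a zero $\xi\in O$.

Put $b_\epsilon=e^{i\xi}.a$, so that $\|b_\epsilon\|_k\leq C_1\|a\|_{hk}$. By
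(\ref{lower}),
\[
\epsilon|\xi|^2=-\sum_{j\in J}\xi_j\ip{\nu(b_\epsilon)}{\eta_j}
\leq7\|a\|_0^2\sum_{j\in J}\xi_je^{-2\xi_j}\leq C,
\]
with $C$ independent of $\epsilon$. Hence
$|\nu(b_\epsilon)|=\epsilon|\xi|\leq\sqrt{C\epsilon}$. The $b_\epsilon$ are bounded
in a fixed finite-dimensional space of smooth forms. As $\epsilon\to0$, a
subsequence converges in $C^\infty$ to a form $b$ satisfying (\ref{claim}).

By {\it Prop.3}, $\sigma(b)$ is smooth. So $Z_1=e^{i\sigma(b)}\cdot(Z_0+b)$ lies in
$\cC\cap\overline{G_\C\cdot Z}$, and
$\|Z_1-Z_0\|_k=\|\Phi(b)\|_k\leq C\|a\|_{hk}$.
\end{pf}

At connections whose orbit only approaches $Z_0$, a H\"older estimate remains.

\begin{prop}
If $Z_0\in\overline{G_\C\cdot Z}$, there is a constant $C_Z$ such that
$\Delta_k(Z+c)\leq C_Z\|c\|_{hk}^{1/h}$ whenever $\|c\|_{hk}$ is sufficiently
small.
\end{prop}

\begin{pf}
A fixed element of $G_\C$ acts by an affine map which is bounded in $H^{hk}$. By
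{\it Prop.2}(a) we may therefore assume that $Z=Z_0+a$ with $a\in\cS$ small, and
that $G_\C\cdot Z$ contains a sequence $Z_0+b_p$ with $b_p\in\cS$, $b_p\to0$. By
{\it Prop.2}(b), $b_p\in S_\C.a$ for large $p$. The Hilbert-Mumford criterion
gives $\xi\in\fs$ with $e^{it\xi}.a\to0$. So every weight occurring in $a$ has
$\sum_jn_j\leq-1$. Put $\eta=\sum_{j\in J(\xi)}\eta_j$. For $t\geq0$,
(\ref{weights}) gives
\[
\|e^{it\eta}\cdot(Z+c)-Z_0\|_{hk}\leq e^{-t}\|a\|_{hk}+e^{(h-1)t}\|c\|_{hk}.
\]
For $c\neq0$ choose $e^{-t}=\|c\|_{hk}^{1/h}$ and apply {\it Prop.5}.
\end{pf}

\subsection{The loss of derivatives}

We next show that the index $hk$ cannot be lowered at any point $Z_0$. The idea
is to place a weak, rapidly oscillating field in a component of maximal weight.
The Gauss law then forces this component to be amplified.

\begin{prop}
Let $k\leq m<hk$. There is $\epsilon>0$ such that every $H^m$ neighbourhood of
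$Z_0$ contains a smooth connection $Z$ with $\Delta_k(Z)\geq\epsilon$.
\end{prop}

\begin{pf}
{\it Choice of the symmetry.} Take $\xi\in\fs$ with $\ell(\xi)=h-1$, and a maximal
abelian subalgebra $\ft_S\subset\fs$ containing it. Evaluation at a suitable
point of $P$ embeds $\ft_S$ in $\ft$. If $\xi'\in\ft_S$ is close to $\xi$, a closed
Weyl chamber containing $\xi'$ also contains $\xi$. Hence
$J(\xi')\supset J(\xi)$ and $\ell(\xi')=h-1$. We may thus assume that every root
which vanishes on $\xi$ vanishes on $\ft_S$. Then $\ft_S$ is contained in the span
of the $\eta_j$, and by maximality it equals this span.

{\it Choice of the connection.} There is a weight $n$ with $n_j\geq0$ and
$\sum_jn_j=h-1$. For each $j\in J$, the root $-\alpha_j$ gives the weight
$-\mathbf{e}_j$, where $\mathbf{e}_j$ is the $j$-th unit vector. Since $d\geq2$,
the symbol of $\Pi$ is non-zero on the one-forms with values in any weight
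subbundle. The restriction of $\Pi$ to these forms is therefore not compact, and
each weight space of $\cS$ is infinite-dimensional. The eigenspaces of $B$ in
$\cS$ are finite-dimensional and $S_\C$-invariant, so each weight occurs in
infinitely many of them.

Fix eigenvectors $u_j\in\cS$ of $B$, $j\in J$, of weight $-\mathbf{e}_j$, with
$\|u_j\|_0=1$ and with distinct eigenvalues. Let $u=\sum_ju_j$, and let $W$ be
the sum of the corresponding eigenspaces. For a sequence $\lambda\to\infty$, let
$W_\lambda\perp W$ be an eigenspace of $B$ in $\cS$, with eigenvalue $\lambda^2$,
which contains a vector $v$ of weight $n$ with $\|v\|_0=1$. Put
\[
a=x\,(u+\lambda^{-m}v),\qquad x>0 .
\]
Then $\|a\|_m\leq Cx$ for all $\lambda$. We fix $\epsilon$ and $x$ sufficiently
small, with $\epsilon$ independent of $x$, and show that the inequality
$\Delta_k(Z_0+a)<\epsilon$ can hold only for bounded $\lambda$. All constants
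below are independent of $\epsilon$, $x$ and $\lambda$.

{\it Reduction to the slice.} Suppose that
$Z_1\in\cC\cap\overline{G_\C\cdot(Z_0+a)}$ and $\|Z_1-Z_0\|_k<\epsilon$. Write
$Z_1=\Psi(\zeta,\sigma,b)$ as in {\it Prop.2}(a) with $q=k$, so that
$\|\sigma\|_{k+1}+\|b\|_k\leq C\epsilon$. As $\cC$ is $G$-invariant, the uniqueness
in {\it Prop.3} gives $\sigma=\sigma(b)$ and $\nu(b)=0$. Take points of
$G_\C\cdot(Z_0+a)$ converging to $Z_1$. Their slice components converge to $b$,
and lie in $S_\C.a$ by {\it Prop.2}(b). Hence $b\in\overline{S_\C.a}$. In
particular
\[
b=b'+b'',\qquad b'\in\overline{S_\C.(xu)}\subset W,\qquad b''\in W_\lambda .
\]

{\it A lower bound for $b$.} The tensor
$\tau=v\otimes\bigotimes_ju_j^{\otimes n_j}$ has $h$ factors and is annihilated by
$\ft_S$. The linear form $\eta\mapsto\ip{i\eta\tau}{\tau}$ on $\fs$ is thus invariant
under the maximal torus $\exp\ft_S$ and vanishes on $\ft_S$. It follows that it
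vanishes identically. By the Kempf-Ness inequality, $\|g\tau\|\geq\|\tau\|=1$ for
all $g\in S_\C$. The vectors $g.u_j$ and $g.v$ are mutually orthogonal, since they
lie in distinct eigenspaces of $B$. Hence
\[
\|g.a\|_0^h\geq x\lambda^{-m}\|g.v\|_0\prod_j\bigl(x\|g.u_j\|_0\bigr)^{n_j}
=x^h\lambda^{-m}\|g\tau\| .
\]
Passing to the limit, we get
\begin{equation}
\|b\|_0\geq x\lambda^{-m/h}.
\label{blow}
\end{equation}

{\it The component $b''$ is comparable to $b$.} Since $e^{it\xi}.u\to0$, the vector
$b'$ lies in the null cone of $W$. By the Kempf-Ness inequality, $\nu_0$ has no
non-trivial zero on this closed cone. So $|\nu_0(b')|\geq\kappa\|b'\|_0^2$, with
$\kappa>0$ depending only on $W$. On the other hand $\nu_0(\Phi(b))=0$, and
$\|\Phi(b)-b\|_0\leq C\epsilon\|b\|_0$ by (\ref{lip}). Therefore
$|\nu_0(b)|\leq C\epsilon\|b\|_0^2$. As $W$ and $W_\lambda$ are orthogonal and
invariant, $\nu_0(b)=\nu_0(b')+\nu_0(b'')$. Thus
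\[
\kappa\|b'\|_0^2\leq C\|b''\|_0^2+C\epsilon\bigl(\|b'\|_0^2+\|b''\|_0^2\bigr).
\]
If $C\epsilon\leq\kappa/2$, this gives $\|b\|_0\leq C\|b''\|_0$.

Combining the last inequality with (\ref{blow}), we arrive at
\[
x\lambda^{k-m/h}\leq C\lambda^k\|b''\|_0=C\|b''\|_k\leq C\|b\|_k\leq C\epsilon .
\]
Since $k>m/h$, this fails for large $\lambda$. As $x$ can be taken arbitrarily
small, the proposition follows.
\end{pf}

The same proof applies if $Z_1$ is only an $H^k$ limit of transforms of $Z_0+a$
by gauge transformations of class $H^{k+1}$. Passing to Sobolev completions
therefore does not remove the obstruction. {\it Props.5}, {\it 6} and {\it 7}
together give the local form of our result.

\begin{theo}
Let $Z_0\in\cC$ and $m\geq k>d/2$. Then $\Delta_k(Z)\to0$ as $\|Z-Z_0\|_m\to0$ if
and only if $m\geq h(Z_0)k$. In that case, for $\|c\|_m$ sufficiently small,
\begin{equation}
\Delta_k(Z_0+c)\leq C\|c\|_m,\qquad
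\Delta_k(Z+c)\leq C_Z\|c\|_m^{1/h(Z_0)},
\label{est}
\end{equation}
where $Z$ is any connection with $Z_0\in\overline{G_\C\cdot Z}$.
\end{theo}

\section{Examples}

\subsection{Structure group $SU(N)$ on a torus}

Let $\Sigma=(\R/2\pi\mathbb{Z})^d$ be flat, with coordinates
$\theta^1,\dots,\theta^d$. Let $P$ be trivial and $Z_0=0$, so that $h=N$. For
$x,y\geq0$ and an integer $\lambda\geq0$, consider
\[
Z_{x,y}=M\,d\theta^2,\qquad
M=x\sum_{j=1}^{N-1}e_{j+1,j}+y\,e^{i\lambda\theta^1}e_{1N},
\]
where the $e_{jl}$ are the elementary matrices. One finds
\[
\mu(Z_{x,y})=\frac1{2i}[M,M^\dagger]=\frac{y^2-x^2}{2i}\,(e_{11}-e_{NN}).
\]
For $x,y>0$, a constant diagonal element of $SL(N,\C)$ carries $Z_{x,y}$ to the
solution $Z_{\rho,\rho}$ of the Gauss law, with $\rho=(x^{N-1}y)^{1/N}$.

Take $\lambda\geq1$ and $y=x\lambda^{-m}$. Then $\|Z_{x,y}\|_m\leq Cx$, while
$\rho=x\lambda^{-m/N}$. For integer $k\geq1$, the $(k-1)$-th covariant derivative
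along $\theta^1$ of the magnetic field of $Z_{\rho,\rho}$ has norm proportional to
$x\lambda^{k-m/N}$. This gauge-invariant quantity stays bounded as
$\lambda\to\infty$ exactly when $m\geq Nk$. The case $k=1$ shows that for $m<N$ the
Yang-Mills energy of the physical state is unbounded on every $H^m$
neighbourhood of the vacuum.

Now take $\lambda=0$ and $x=1$. The orbit of $Z_{1,0}$ has the vacuum in its
closure, and the electric field of the physical state belonging to $Z_{1,y}$
has norm proportional to $y^{1/N}$. In view of the uniqueness in {\it Th.3}(i)
below, the H\"older exponent in (\ref{est}) cannot be improved in general.

\subsection{A model in which the saturation is not dense}

In the conclusions of \cite{LMT}, density of the saturation is conjectured for
all systems satisfying the hypotheses of that paper. These require an almost
complex structure $\mathbf{J}$, compatible with the symplectic form and
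positive, which turns the real generators into the imaginary ones. The
following model shows that this is not enough.

Let $G=\R$ act on $T^*\R^2$ by translating $x_1$, so that $\cC=\{p_1=0\}$. With
$f=e^{-x_2^2}$, consider the frame
\[
X_1=\partial_{x_1},\quad Y_1=f\partial_{p_1}+\partial_{x_2},\quad
X_2=\partial_{x_2},\quad Y_2=\partial_{p_2}+f^{-1}\partial_{x_1}.
\]
For $\Omega=\sum_jdx_j\wedge dp_j$ we have $\Omega(X_1,Y_1)=f>0$ and
$\Omega(X_2,Y_2)=1$, and the two pairs are $\Omega$-orthogonal. So
$\mathbf{J}X_j=Y_j$, $\mathbf{J}Y_j=-X_j$ defines a compatible, positive,
$G$-invariant almost complex structure. The fields $X_1$ and $\mathbf{J}X_1$ are
complete and commute, and hence generate an action of $G_\C=\C$. Along an orbit
$p_1$ varies by less than $\int f\,dx_2=\sqrt\pi$. Thus
$\cC^{sat}\subset\{|p_1|<\sqrt\pi\}$.

\section{Application to the physical phase space}

To pass from {\it Th.2} to a global statement, we need to know that every orbit
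closure contains exactly one physical state. The three propositions of this
section obtain this from {\it Th.1} by standard arguments of harmonic map theory
and invariant theory.

\subsection{The saturation}

Fix a base point in $P$. Let $U_\gamma(Z)\in K_\C$ be the holonomy of $Z$ around a
piecewise smooth based loop $\gamma$, and let $H_Z$ be the Zariski closure of the
holonomy group. Recall that $H_Z$ is reductive if and only if the faithful module
$V$ is completely reducible under the holonomy group.

\begin{prop}
A connection $Z$ lies in $\cC^{sat}$ if and only if $H_Z$ is reductive.
\end{prop}

\begin{pf}
If $g\cdot Z\in\cC$, the pull-back by $g$ of the standard metric on $P\times_KV$
is harmonic for $Z$. By {\it Th.1}, $H_Z$ is reductive.

Conversely, if $H_Z$ is reductive, {\it Th.1} gives a harmonic metric $H$. By
(\ref{convex}), applied to the group $U(V)$, it minimizes the energy
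$\|\psi_H\|^2$ among all metrics. A metric is a section of the associated bundle
with fibre $Y=GL(V)/U(V)$. Its energy is a constant multiple of the squared
$L^2$ norm of the covariant derivative of this section. The space $Y$ is a
Hadamard manifold, and $X=K_\C/K$ is a complete totally geodesic submanifold.
The nearest point projection $Y\to X$ is smooth and $K_\C$-equivariant, and does
not increase lengths. Composing $H$ with it, we obtain a minimizing section with
values in $X$. Such a section is the pull-back of the standard metric by some
$g\in G_\C$. Then $g\cdot Z$ minimizes $\|E\|_0$ on its orbit, and
$\mu(g\cdot Z)=0$ by (\ref{convex}).
\end{pf}

\begin{prop}
The closure of every $G_\C$-orbit meets $\cC$. The saturation of the set of points
of $\cC$ without infinitesimal symmetries contains an open dense subset of $\AC$.
\end{prop}

\begin{pf}
Suppose that the unipotent radical $U$ of $H_Z$ is non-trivial. By the theorem of
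Borel and Tits \cite{BT}, $H_Z$ lies in a parabolic subgroup $K'$ of $K_\C$ whose
unipotent radical contains $U$. Choose $\chi:\C^*\to K_\C$ such that conjugation by
$\chi(t)$ converges on $K'$, as $t\to0$, to the projection onto the Levi subgroup
$K''$ centralizing $\chi$. The connection $Z$ reduces to a $K'$-bundle. This bundle
has a smooth reduction to $K''$, because $K'/K''$ is contractible. With respect to
this reduction $\chi(t)$ defines an element of $G_\C$, and $\chi(t)\cdot Z$
converges in $C^\infty$ to the Levi component $Z'$ of $Z$. The holonomies of $Z'$
are the projections of those of $Z$. So $H_{Z'}\cong H_Z/U$ is reductive, and the
first claim follows from {\it Prop.8}.

Let $\mathcal{R}\subset{\rm End}\,V$ be the linear span of $K_\C$. Call $Z$ generic
if its holonomies span $\mathcal{R}$. This condition is open and
$G_\C$-invariant. For generic $Z$, the holonomy group and $K_\C$ have the same
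invariant subspaces in $V$. Hence $Z\in\cC^{sat}$, and no non-zero element of
$\fk_\C\subset V$ is fixed by the holonomy group. The corresponding point of $\cC$
thus has no infinitesimal symmetries.

It remains to prove that generic connections are dense. Choose a basis of
$\mathcal{R}$ consisting of elements of $K_\C$. Since $d\geq2$, we can choose as many
loops, each passing once through a small ball which the others avoid. Since
$K_\C$ is connected, we can modify a connection in these balls to obtain a
connection $Z'$ whose holonomies around the loops are the given basis. For any
$Z$, the determinant in $\mathcal{R}$ of the holonomies of $Z+t(Z'-Z)$ around these
loops is an entire function of $t$. It does not vanish at $t=1$, so it is non-zero
for arbitrarily small $t$.
\end{pf}

Smooth connections are dense in every Sobolev completion. {\it Prop.9} therefore
confirms the density conjecture of \cite{LMT} for Yang-Mills theory.

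\subsection{Holomorphic Wilson loops}

By a holomorphic Wilson variable we mean a function
\[
Z\mapsto f\bigl(U_{\gamma_1}(Z),\dots,U_{\gamma_p}(Z)\bigr),
\]
where $f$ is a polynomial on $K_\C^p$ invariant under simultaneous conjugation.
These functions are $G_\C$-invariant and continuous in the sup norm, and hence
constant on orbit closures. For $K=SU(N)$ they are polynomials in the ordinary
Wilson loops ${\rm Tr}\,U_\gamma(A+iE)$ of the defining representation \cite{Pro}.

For $SU(2)$ the next statement goes back to \cite{AL,LMT2}. The argument is the
usual one for recovering a completely reducible representation from its
invariants.

\begin{prop}
Two points $Z_1,Z_2\in\cC$ at which all holomorphic Wilson variables agree lie on
the same $G$-orbit.
\end{prop}

\begin{pf}
Choose a finite set $\Gamma_0$ of loops such that, for each of the two
connections, the holonomies around $\Gamma_0$ have the same linear span in
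${\rm End}\,V$ as the full holonomy group. Let $\Gamma\supset\Gamma_0$ be finite. By
{\it Prop.8}, each of the tuples $(U_\gamma(Z_1))_{\gamma\in\Gamma}$ and
$(U_\gamma(Z_2))_{\gamma\in\Gamma}$ generates a group with reductive Zariski
closure. By Richardson's theorem \cite{Ric}, such a tuple has a closed orbit
under simultaneous conjugation. Invariant polynomials separate closed orbits, so
the algebraic set
\[
T_\Gamma=\{g\in K_\C:\ gU_\gamma(Z_1)g^{-1}=U_\gamma(Z_2)
\ \text{ for all }\gamma\in\Gamma\}
\]
is non-empty. By the descending chain condition there is a minimal $T_\Gamma$, and
it is contained in all the others. Thus a single element of $K_\C$ conjugates all
holonomies of $Z_1$ into those of $Z_2$. Parallel transport extends it to a smooth
complex gauge transformation taking $Z_1$ to $Z_2$. Now apply {\it Prop.1}.
\end{pf}

\subsection{The complex quotient}

Let $\AC\hq G_\C$ be the quotient of $\AC$ in which two connections are identified
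when all their holomorphic Wilson variables agree. Each topology on $\AC$ induces
quotient topologies on $\AC\hq G_\C$ and on $\Pph$. The inclusion of $\cC$ induces a
continuous map
\begin{equation}
\Pph\longrightarrow\AC\hq G_\C .
\label{map}
\end{equation}
We can now state the main result.

\begin{theo}
Let $K$ be compact, connected and semisimple, and let $P$ be any principal
$K$-bundle over a closed, connected, oriented Riemannian manifold of dimension
$d\geq2$.
\begin{enumerate}
\item[(i)] The closure of each orbit $G_\C\cdot Z$ meets $\cC$ in exactly one
$G$-orbit $r(Z)$. The map (\ref{map}) is a bijection, and its inverse is induced
by $r:\AC\to\Pph$.
\item[(ii)] Let $m\geq k>d/2$, and give $\AC$ the $H^m$ topology and $\Pph$ the
$H^k$ topology. Then $r$ is continuous at $Z_0\in\cC$ if and only if
$m\geq h(Z_0)k$. In that case it is continuous at every $Z$ with $r(Z)=r(Z_0)$,
and the estimates (\ref{est}) hold. If $P$ is trivial, $r$ is continuous
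everywhere if and only if $m\geq h_Kk$.
\item[(iii)] In the $C^\infty$ topology, (\ref{map}) is a homeomorphism, and
$\AC\hq G_\C$ is the largest Hausdorff quotient of $\AC/G_\C$. The map
$\Pph\to\cC^{sat}/G_\C$ is a homeomorphism as well.
\item[(iv)] In the $H^k$ topology, $k>d/2$, (\ref{map}) is a homeomorphism if and
only if no point of $\cC$ has infinitesimal symmetries. In particular it is not a
homeomorphism when $P$ is trivial.
\end{enumerate}
\end{theo}

\begin{pf}
(i) This follows from {\it Props.9} and {\it 10}, because the Wilson variables are
constant on orbit closures.

(ii) The projection $\cC\to\Pph$ is open. So the images of the $H^k$ balls around
$Z_0$ form a base of neighbourhoods of $r(Z_0)$. By (i) and (\ref{Delta}), their
preimages under $r$ are the sets $\{\Delta_k<\epsilon\}$. The claims now follow
from {\it Th.2} and the remarks after {\it Def.1}.

(iii) By (ii), $r$ is continuous from $H^{h_Kk}$ to $H^k$ for every $k>d/2$. The
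images of the $H^k$ balls around a point of $\cC$, for all $k$, form a base of
neighbourhoods in the $C^\infty$ quotient topology. Hence $r$ is continuous in
that topology, and it induces continuous inverses of both maps. The space
$\AC\hq G_\C$ is Hausdorff, because continuous functions separate its points. A
continuous $G_\C$-invariant map from $\AC$ to a Hausdorff space is constant on
orbit closures, and by (i) it factors through $\AC\hq G_\C$.

(iv) The inverse of (\ref{map}) is continuous if and only if $r$ is. By (ii) with
$m=k$, this means that $h(Z_0)=1$ for all $Z_0\in\cC$.
\end{pf}

As a consequence, let $F$ be any observable, that is, any function on $\Pph$,
which is continuous in the $C^\infty$ topology. Then $F\circ r$ is its unique
extension to a continuous $G_\C$-invariant function on $\AC$, and the value of this
extension depends only on the holomorphic Wilson variables. This applies in
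particular to the Yang-Mills hamiltonian. The hamiltonian itself is continuous in
every $H^m$ with $m>d/2$. Sec.4.1 shows that for $SU(N)$ on a torus its extension
is discontinuous at the vacuum whenever $m<N$.

\section{Conclusions}

Imposing the Gauss law and dividing by the real gauge group is equivalent to a
single complex quotient on the entire Yang-Mills phase space. No symmetric points
need be removed, provided that one takes the Hausdorff quotient and uses the
$C^\infty$ topology ({\it Th.3}). The choice of topology is essential. To control
$k$ derivatives of the physical state near $Z_0$, one needs exactly $h(Z_0)k$
derivatives of the complex connection ({\it Th.2}). The points retained in
\cite{LMT} are thus precisely those at which no derivatives are lost.

The loss is of infinite-dimensional origin. A symmetric point has a non-compact
complex stabilizer, the Gauss law selects an element of it by comparing $L^2$
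norms, and that element can amplify modes of arbitrarily high frequency.

Our results are kinematical, and are restricted to closed spatial manifolds and
to Sobolev indices above $d/2$. We have not treated matter fields, or the Ashtekar
formulation of gravity, where the symplectic structure is different.

\begin{thebibliography}{99}

\bibitem{AL} A. Ashtekar and J. Lewandowski, Completeness of Wilson loop
functionals on the moduli space of $SL(2,\C)$ and $SU(1,1)$ connections,
Class. Quantum Grav. {\bf 10} (1993) L69.

\bibitem{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes
paraboliques de groupes r\'eductifs I, Invent. Math. {\bf 12} (1971) 95.

\bibitem{BS} N. Buchdahl and G. Schumacher, Polystability and the
Hitchin-Kobayashi correspondence, arXiv:2002.03548.

\bibitem{Cor} K. Corlette, Flat $G$-bundles with canonical metrics,
J. Diff. Geom. {\bf 28} (1988) 361.

\bibitem{Del} R. Delloque, Perturbations of vector bundle whose curvature form
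solves a polynomial equation, arXiv:2507.01534.

\bibitem{DR} T. Diez and G. Rudolph, Singular symplectic cotangent bundle
reduction of gauge field theory, arXiv:1812.04707.

\bibitem{Don} S.K. Donaldson, Twisted harmonic maps and the self-duality
equations, Proc. London Math. Soc. {\bf 55} (1987) 127.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation
spaces, Lecture Notes in Math. {\bf 732}, Springer (1979) 233.

\bibitem{LMT} R. Loll, J.M. Mour\~ao and J.N. Tavares, Complexification of gauge
theories, arXiv:hep-th/9307142.

\bibitem{LMT2} R. Loll, J.M. Mour\~ao and J.N. Tavares, Generalized coordinates on
the phase space of Yang-Mills theory, arXiv:gr-qc/9404060.

\bibitem{LT} M. L\"ubke and A. Teleman, The universal Kobayashi-Hitchin
correspondence on Hermitian manifolds, arXiv:math/0402341.

\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan, {\it Geometric Invariant
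Theory}, 3rd edition, Springer (1994).

\bibitem{PSZ} C. Pan, Z. Shen and X. Zhang, On the existence of harmonic metrics
on non-Hermitian Yang-Mills bundles, arXiv:2301.01428.

\bibitem{Pro} C. Procesi, The invariant theory of $n\times n$ matrices,
Adv. Math. {\bf 19} (1976) 306.

\bibitem{Ric} R.W. Richardson, Conjugacy classes of $n$-tuples in Lie algebras and
algebraic groups, Duke Math. J. {\bf 57} (1988) 1.

\bibitem{Sch} G.W. Schwarz, The topology of algebraic quotients,
Progr. Math. {\bf 80}, Birkh\"auser (1989) 135.

\bibitem{See} R.T. Seeley, Complex powers of an elliptic operator,
Proc. Sympos. Pure Math. {\bf 10} (1967) 288.

\bibitem{Sz} G. Sz\'ekelyhidi, The K\"ahler-Ricci flow and K-polystability,
Amer. J. Math. {\bf 132} (2010) 1077.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian-Yang-Mills
connections in stable vector bundles, Comm. Pure Appl. Math. {\bf 39} (1986) S257.

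\bibitem{WZ} D. Wu and X. Zhang, Harmonic metrics and semi-simpleness,
arXiv:2304.10800.

\end{thebibliography}

\end{document}
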